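\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}

\title{A short proof of the distant stars theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Scott and Seymour proved the Gy\'arf\'as-Sumner conjecture for two families of trees whose branch vertices may be
arbitrarily far apart: subdivided stars with one extra vertex, and subdivided stars joined by a path to a star.
We give a short, self-contained proof of their theorem. A single recolouring induction produces the long path and the
branch at its far end, and after that only balls of radius two need to be examined, however long the path is.
\end{abstract}

\section{Introduction}

Our graphs are finite, with no loops or parallel edges, and we write $\chi(G)$ and $\omega(G)$ for the chromatic number and
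clique number of $G$. A {\em copy} of $H$ in $G$ is an induced subgraph isomorphic to $H$, and $G$ {\em contains} $H$ if there is one.
A graph $H$ is {\em $\chi$-bounding} if, among graphs that do not contain $H$, the chromatic number is bounded by a function of the
clique number. Since there are graphs with large girth and large chromatic number, only forests can have this property.
Gy\'arf\'as~\cite{gy75} and Sumner~\cite{sumner} proposed:

\begin{thm}\label{conj}
{\bf Conjecture: }All forests are $\chi$-bounding.
\end{thm}

For a long time this was known only for special trees (see~\cite{survey}), among them:
\begin{itemize}
\item paths and brooms (Gy\'arf\'as~\cite{gy87}), and more generally subdivided stars (Scott~\cite{scott});
\item trees of radius two (Kierstead and Penrice~\cite{kp}, after the triangle-free case in~\cite{gst}); and
\item certain trees of radius three (Kierstead and Zhu~\cite{kz}; Scott and Seymour~\cite{newbrooms}).
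\end{itemize}
The first examples with two far-apart vertices of degree at least three are due to Chudnovsky, Scott and Seymour~\cite{css}:

\begin{thm}\label{families}
A tree is $\chi$-bounding if it arises from a subdivided star either by adding one vertex, or by joining its centre by a path to the
centre of a disjoint star.
\end{thm}

Our purpose is to give a simpler proof of this. Very recently Hodor, Illingworth, Micek and Steiner~\cite{hims} have announced a proof
of \ref{conj} in full, formalized in Lean, and that of course implies \ref{families}. We know of their work only through~\cite{chenlin}, so we
cannot compare their argument with ours, and we make no use of it.

We state the theorem in the form proved in~\cite{css}. Let $k,d\ge 1$. A {\em $d$-superstar} is the union of $d$ paths of length $d$,
its {\em legs}, that share one end, its {\em centre}, and are otherwise disjoint. Join the centre of a $d$-superstar by a path of length $k$
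\begin{itemize}
\item to the centre of a disjoint star $K_{1,d}$, and the result is a {\em $(k,d)$-binary star}; or
\item to the second vertex of a disjoint path of length $d+1$, and the result is a {\em $(k,d)$-bristled star}.
\end{itemize}
Each tree in \ref{families} is contained in one of these, so \ref{families} follows from:

\begin{thm}\label{main}
Let $\kappa\ge 0$ and $k,d\ge 1$. There exists $c$ such that if $\omega(G)\le\kappa$ and $\chi(G)>c$, then $G$ contains both a
$(k,d)$-binary star and a $(k,d)$-bristled star.
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75,v/.style={circle,draw,fill=white,inner sep=2pt}]
\draw (-2,.6)--(-1,.6)--(0,0)--(-1,-.6)--(-2,-.6) (0,0)--(3,0) (4,.6)--(3,0)--(4,-.6);
\draw (7,.6)--(8,.6)--(9,0)--(8,-.6)--(7,-.6) (9,0)--(14,0) (12,0)--(12,1);
\foreach \x/\y in {-2/.6,-1/.6,0/0,-1/-.6,-2/-.6,2/0,3/0,4/.6,4/-.6,7/.6,8/.6,9/0,8/-.6,7/-.6,11/0,12/0,13/0,14/0,12/1}
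  \node[v] at (\x,\y) {};
\node[v,fill=black] at (1,0) {};
\node[v,fill=black] at (10,0) {};
\end{tikzpicture}
\caption{The two trees for $k=3$ and $d=2$. The black vertex cuts each into the pieces $S_1$ and $F_2$ of section 2.}
\end{figure}

Here is the plan. Suppose that adding a set $X$ of small chromatic number raises the chromatic number of a set $Y$, which was already large.
We show that the far end of either tree, with a path of any prescribed length attached, can then be grown from $X$ into $Y$.
So it is enough to arrange that each vertex of $X$ is joined to a superstar by a path of length at most $k$, with no unwanted edges to $Y$.
Different vertices of $X$ may use different lengths, and we never need a length more than two.
Consequently the main case distinction of~\cite{css}, on the chromatic number of balls of radius $k$, disappears. Their analysis of free
cathedrals shrinks to a partition of $X$ into three sets, and no separate treatment of non-free cathedrals is needed.

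Many of the ingredients come from~\cite{css}, although everything is proved here. (We quote its numbering from the 2017 preprint.)
The splitting of colours in \ref{palette} is from their 2.6, and \ref{base} is a shortened form of their 2.1 and 2.2. Our towers and stacks
are pared-down versions of their spires, bands and cathedrals; the constructions \ref{deep} and \ref{band} follow their 5.1, 5.2 and 3.2;
and the last paragraph of the proof is from their 6.2. One step of the induction in \ref{grow} appears in their 2.7, and
Nguyen, Scott and Seymour~\cite{nss} iterated a similar step to find path-induced trees. What we add is the form of that induction, for a
whole set of possible roots, and its use through \ref{glue} and \ref{stack}.

\section{Growing the far end}

Fix $k,d\ge 1$, and let $T$ be either the $(k,d)$-binary star or the $(k,d)$-bristled star. We write $N(v)$ for the set of neighbours of $v$,
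and $\chi(X)$ for $\chi(G[X])$. Let $\chi^r(G)$ be the largest chromatic number of a ball of radius $r$ in $G$ (zero if $G$ is null).
Until the proof of \ref{main}, $\tau\ge 1$ is a fixed integer and {\em $G$ is a graph with $\chi^1(G)\le\tau$}. Constants may depend on $k,d,\tau$,
but not on $G$. Note that among any $m\tau$ neighbours of a vertex, some $m$ are pairwise nonadjacent.

Two sets are {\em anticomplete} if they are disjoint and no edge joins them, and $B$ {\em covers} $C$ if each vertex of $C$ has a neighbour in $B$.
We call a set connected, or speak of its components, when we mean the subgraph it induces. If $v\notin Z$, a {\em tail for $v$ in $Z$}
is an induced path of length $d$ with first vertex $v$ and all other vertices in $Z$. We start with the path argument of Gy\'arf\'as~\cite{gy87}.

\begin{thm}\label{path}
Let $Z$ be connected with $\chi(Z)>d\tau$, and let $v\notin Z$ have a neighbour in $Z$. Then there is a tail $P$ for $v$ in $Z$, and a connected
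set $Z'\subseteq Z\setminus V(P)$ with $\chi(Z')\ge\chi(Z)-d\tau$, such that the last vertex of $P$, and no other, has a neighbour in $Z'$.
\end{thm}
\Proof
Let $v_0=v$ and $Z_0=Z$. For $i=0,\ldots,d-1$, let $Z_{i+1}$ be a component of $Z_i\setminus N(v_i)$ with $\chi(Z_{i+1})\ge\chi(Z_i)-\tau>0$.
Since $Z_i$ is connected and meets $N(v_i)$, we can choose $v_{i+1}\in Z_i\cap N(v_i)$ with a neighbour in $Z_{i+1}$.
Take $P$ with vertices $v_0,\ldots,v_d$, and $Z'=Z_d$. This proves \ref{path}.~\bbox

Let us say $(X,Y)$ is a {\em $c$-pair} if $X,Y\subseteq V(G)$ are disjoint and
$$\chi(Y)\le c<\chi(X\cup Y).$$
Moving vertices from $Y$ to $X$ preserves this. A set $C$ is {\em $c$-critical} if it is minimal with $\chi(C)>c$. Such a set is connected, and
$(X,C\setminus X)$ is a $c$-pair for every nonempty $X\subseteq C$.

\begin{thm}\label{palette}
Let $(X,Y)$ be a $c$-pair, and colour $Y$ with $c$ colours. For a set $I$ of colours, let $Y(I)$ be the set of vertices of $Y$ with colour in $I$. Then:
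\begin{itemize}
\item $(X,Y(I))$ is an $|I|$-pair for every $I$; and
\item if $X_1,\ldots,X_a$ partition $X$, and $I_1,\ldots,I_a$ partition the colours, then $(X_i,Y(I_i))$ is an $|I_i|$-pair for some $i$.
\end{itemize}
\end{thm}
\Proof
Otherwise we could recolour $X\cup Y(I)$ with the colours in $I$, or each $X_i\cup Y(I_i)$ with the colours in $I_i$, and obtain a
$c$-colouring of $X\cup Y$. This proves \ref{palette}.~\bbox

Let $F_0$ be the far end of $T$: that is, $K_{1,d}$ rooted at its centre if $T$ is a binary star, and a path of length $d+1$ rooted at its
second vertex if $T$ is a bristled star. For $j\ge 1$, obtain $F_j$ from $F_{j-1}$ by adding a new root, adjacent to the old one.
We say $F_j$ {\em grows from $X$ into $Y$} if some copy of it has its root in $X$ and its other vertices in $Y$.

\begin{thm}\label{base}
Let $c_0=(d+3)\tau^2$. If $(X,Y)$ is a $c_0$-pair and $X$ is stable, then $F_0$ grows from $X$ into $Y$.
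\end{thm}
\Proof
We may assume that $X$ is minimal with $\chi(X\cup Y)>c_0$. Choose $x\in X$, and let $Y'=(X\cup Y)\setminus\{x\}$. Then $(\{x\},Y')$ is a $c_0$-pair.
Colour $Y'$ with $c_0$ colours. Every colour appears on a neighbour of $x$, and these neighbours lie in $Y$, since $X$ is stable.
As $c_0\ge d\tau$, this settles the case when $F_0$ is $K_{1,d}$. In the other case, by \ref{path}, it suffices to find:
\begin{itemize}
\item[(1)] {\em a vertex of $X$ that has a neighbour $y\in Y$, and also a neighbour in a connected subset of $Y$ that is anticomplete to $\{y\}$ and has
chromatic number more than $d\tau$.}
\end{itemize}

Consider the components of the complement of $G[N(x)\cap Y]$. Vertices in different components are adjacent in $G$, so there are at most $\tau$
components, and no colour appears in two of them. Let $N$ be the vertex set of one whose set $I$ of colours has size at least $(d+3)\tau$.
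Let $H$ be the component of $G[\{x\}\cup Y'(I)]$ containing $x$. The other components are $|I|$-colourable, so $\chi(H)>|I|$ by \ref{palette}.
Each vertex of $V(H)\setminus (N\cup\{x\})$ has the same colour as some vertex of $N$, and therefore has a non-neighbour in $N$.

Deleting from $H$ the sets $X$ and $N$, and the neighbours of one vertex of $N$, lowers its chromatic number by at most $1+2\tau\le 3\tau$.
Hence there is a connected set $Z\subseteq V(H)\setminus(X\cup N)$ with $\chi(Z)>d\tau$ in which some vertex of $N$ has no neighbour. Choose $Z$ maximal.

Suppose that some vertex of $N$ does have a neighbour in $Z$. Since the complement of $G[N]$ is connected, there are nonadjacent $y,z\in N$ such that
$z$ has a neighbour in $Z$ and $y$ does not. Then $x$, $y$ and $Z\cup\{z\}$ satisfy (1).

So we may assume that $N$ is anticomplete to $Z$. Let $x',y$ be the second and third vertices of a shortest path of $H$ from $Z$ to $N$. If $x'\notin X$,
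then $x'$ has a non-neighbour in $N$, and $Z\cup\{x'\}$ contradicts the maximality of $Z$. Thus $x'\in X$, and so $y\in Y$. Now $x'$, $y$ and $Z$ satisfy (1).
This proves \ref{base}.~\bbox

The next result is the heart of the proof.

\begin{thm}\label{grow}
For each $j\ge 0$ there exists $c_j$ such that for all $a\ge 1$, if $(X,Y)$ is an $ac_j$-pair with $\chi(X)\le a$, then $F_j$ grows from $X$ into $Y$.
\end{thm}
\Proof
For each $j$, the case $a=1$ implies the general case: apply \ref{palette}, dividing $X$ into $a$ stable sets and the colours into $a$ sets of size $c_j$.
So the result holds for $j=0$ by \ref{base}, and we use induction on $j$. Let $m=\tau c_{j-1}$ and $c_j=(m+1)c_{j-1}$. Let $(X,Y)$ be a $c_j$-pair with $X$ stable,
and let $M$ be the set of vertices in $Y$ with a neighbour in $X$.

If $\chi(M)\le m$, then $\chi(X\cup M)\le m+1$, and so $F_{j-1}$ grows from $X\cup M$ into $Y\setminus M$. Since $X$ is anticomplete to $Y\setminus M$, the root
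lies in $M$, and adding one of its neighbours in $X$ gives a copy of $F_j$.

If $\chi(M)>m$, let $Z\subseteq M$ be $m$-critical, and let $x\in X$ have a neighbour in $Z$. Then $(Z\cap N(x),Z\setminus N(x))$ is a $\tau c_{j-1}$-pair
with $\chi(Z\cap N(x))\le\tau$. So $F_{j-1}$ grows from $Z\cap N(x)$ into $Z\setminus N(x)$, and adding $x$ gives a copy of $F_j$. This proves \ref{grow}.~\bbox

Let $S_j$ be a $d$-superstar together with a further path of length $j\ge 0$ starting at its centre. The last vertex of this path is the {\em tip} of $S_j$.
For $0\le j\le k$, identifying the tip of $S_j$ with the root of $F_{k-j}$ yields $T$. A pair $(X,Y)$ is {\em anchored} if each $x\in X$ is the tip of
a copy $S$ of $S_j$, for some $j\le k$, such that $V(S)\setminus\{x\}$ is anticomplete to $Y$.

\begin{thm}\label{glue}
There exists $c^*$ such that if $G$ has an anchored $c$-pair $(X,Y)$ with $c\ge c^*$ and $\chi(X)\le(2d+1)\tau$, then $G$ contains $T$.
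\end{thm}
\Proof
Let $a=(2d+1)\tau$ and $c^*=a(c_0+\cdots+c_k)$. By the first part of \ref{palette} we may assume that $c=c^*$. Partition $X$ into $X_0,\ldots,X_k$ according to
the value of $j$ used at each vertex. By the second part of \ref{palette}, there exist $j$ and $Y'\subseteq Y$ such that $(X_j,Y')$ is an $ac_{k-j}$-pair.
By \ref{grow}, $F_{k-j}$ grows from $X_j$ into $Y'$. This copy of $F_{k-j}$ and the copy of $S_j$ at its root together form a copy of $T$.
This proves \ref{glue}.~\bbox

\section{Stacks of towers}

A {\em tower} is a triple $(D,B,C)$ of pairwise disjoint subsets of $V(G)$ such that
\begin{itemize}
\item $D$ is anticomplete to $C$;
\item $B$ covers $C$; and
\item every vertex of $B$ has a tail in $D$.
\end{itemize}
It is {\em in $W$} if $D\cup B\cup C\subseteq W$. Define
$$n=2d^2\tau\qquad\text{and}\qquad\gamma=c^*+4^dd\tau.$$
A {\em stack} is a sequence of towers $(D_i,B_i,C_i)$ $(1\le i\le n)$ such that for $i<n$ the $(i+1)$st tower is in $C_i$. In a stack, the sets
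$D_1,\ldots,D_n,C_n$ are pairwise anticomplete, each $B_i$ covers $C_n$, and $B_i$ is anticomplete to $D_h$ for $h<i$. There may be edges between $B_i$ and later
sets $D_h$, and indeed there must be:

\begin{thm}\label{stack}
Suppose that $G$ does not contain $T$. Let $(D_i,B_i,C_i)$ $(1\le i\le n)$ be a stack, and let $C\subseteq C_n$ be $\gamma$-critical. Then for some $i$,
some $b\in B_i$ has a neighbour in $C$ and has neighbours in at least $d$ of $D_{i+1},\ldots,D_n$.
\end{thm}
\Proof
Suppose not. Fix $r\in C$, and for each $i$ let $b_i\in B_i$ be adjacent to $r$. Run through the indices in increasing order. On reaching an index $i$ that has not
been discarded, keep it, and discard the (at most $d-1$) indices $h>i$ such that $b_i$ has a neighbour in $D_h$. We keep at least $n/d=2d\tau$ indices, and for
some $2d$ of them the vertices $b_i$ are pairwise nonadjacent. Renumber these as $1,\ldots,2d$, and let $Q_i$ be a tail for $b_i$ in $D_i$.

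The paths $Q_1,\ldots,Q_{2d}$ are pairwise anticomplete and disjoint from $C$, and $b_i$ is the only vertex of $Q_i$ with a neighbour in $C$. So a vertex of $C$
adjacent to $d$ of $b_1,\ldots,b_{2d}$ is the centre of a $d$-superstar, with legs running along the corresponding paths $Q_i$.

Let $X$ be the set of vertices in $C$ with a neighbour in $\{r,b_1,\ldots,b_{2d}\}$. Thus $r\in X$ and $\chi(X)\le(2d+1)\tau$. Partition $X$ as follows.
\begin{itemize}
\item $X_0$ consists of the vertices $x$ adjacent to at least $d$ of $b_1,\ldots,b_{2d}$, and so includes $r$. Each is the centre of a $d$-superstar as above, that is, the tip of a
copy of $S_0$.
\item $X_1$ consists of the vertices $x\in X\setminus X_0$ adjacent to $r$. Take the superstar with centre $r$ along $d$ paths $Q_h$ with $b_h$ nonadjacent to $x$.
Adding $x$ gives a copy of $S_1$ with tip $x$.
\item $X_2$ consists of the remaining vertices $x$. Each is adjacent to some $b_i$. Take a superstar with centre $r$ as in the previous case. Adding $b_i$ and $x$ gives
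a copy of $S_2$ with tip $x$.
\end{itemize}
In all three cases, the copy with $x$ removed is anticomplete to $C\setminus X$. If $k\ge 2$, then $(X,C\setminus X)$ is an anchored $\gamma$-pair, contrary to \ref{glue}.
So $k=1$, and we must get rid of $X_2$.
\begin{itemize}
\item[(1)] $|X_2|<4^dd\tau$.
\end{itemize}
Otherwise some $d\tau$ vertices of $X_2$ have the same neighbours in $\{b_1,\ldots,b_{2d}\}$. Let $b_i$ be one of these neighbours. Then $d$ of the vertices, say
$y_1,\ldots,y_d$, are pairwise nonadjacent. Let $S$ be the superstar with centre $r$ along $d$ paths $Q_h$ with $b_h$ nonadjacent to $y_1,\ldots,y_d$.
Adding $b_i,y_1,\ldots,y_d$ to $S$ gives a $(1,d)$-binary star, and adding $Q_i$ and $y_1$ to $S$ gives a $(1,d)$-bristled star. One of these is $T$, a contradiction.
This proves (1).

\medskip
Colour $C\setminus\{r\}$ with $\gamma$ colours. By (1), some $c^*$ colours do not appear on $X_2$. So by \ref{palette} there exists $Y\subseteq C\setminus X_2$ such that
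$(\{r\},Y)$ is a $c^*$-pair. Moving $X\cap Y$ to the first set gives a $c^*$-pair whose first set is included in $X_0\cup X_1$ and whose second is included in $C\setminus X$. This pair
is anchored, contrary to \ref{glue}. This proves \ref{stack}.~\bbox

\section{When 2-balls have small chromatic number}

We will apply \ref{stack} to two kinds of tower. The first is obtained from a breadth-first search.

\begin{thm}\label{deep}
Let $c,\sigma\ge 0$, let $\chi^2(G)\le\sigma$, and let $W\subseteq V(G)$ with $\chi(W)>2(c+(d+1)\sigma)+d\tau+1$. Then there is a tower $(D,B,C)$ in $W$ with $\chi(C)>c$,
such that every vertex of $G$ with neighbours in both $C$ and $D$ has a tail in $D$.
\end{thm}
\Proof
We may assume that $W$ is connected. Choose $v\in W$, and a component $Z$ of $W\setminus\{v\}$ with $\chi(Z)\ge\chi(W)-1$. Let $P,Z'$ be as in \ref{path}, and let $L_i$ be the
set of vertices at distance $i$ from $v$ in $G[V(P)\cup Z']$. Thus $L_0,\ldots,L_d$ are the single vertices of $P$. Edges join only equal or consecutive levels, so for some $t$,
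$$\chi(L_t)\ge\chi(Z')/2>c+(d+1)\sigma.$$
Let $C$ be the set of vertices of $L_t$ whose distance in $G$ from $V(P)$ is at least three. Then $\chi(C)>c$, and in particular $t\ge d+3$. Let $B=L_{t-1}$ and
$D=L_0\cup\cdots\cup L_{t-2}$. Then $B$ covers $C$, and $D$ is connected and anticomplete to $C$.

Suppose that $b\in B$, or that $b$ has neighbours in both $C$ and $D$. In either case $b\notin D$, and $b$ has a neighbour in $D$ but none in $V(P)$. So a shortest path from
$b$ to $v$ in $G[D\cup\{b\}]$ has length more than $d$, and its first $d$ edges form a tail for $b$ in $D$. This proves \ref{deep}.~\bbox

\begin{thm}\label{smallballs}
For each $\sigma\ge 0$ there exists $c$ such that if $\chi^2(G)\le\sigma$ and $\chi(G)>c$, then $G$ contains $T$.
\end{thm}
\Proof
Suppose that $G$ does not contain $T$. Apply \ref{deep} $n$ times, first with $W=V(G)$, and afterwards with $W$ the third set of the previous tower. If $c$ is large enough, we obtain
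a stack $(D_i,B_i,C_i)$ $(1\le i\le n)$ of towers as in \ref{deep}, with $\chi(C_n)>\gamma$. Let $C\subseteq C_n$ be $\gamma$-critical, and let $b$ be as in \ref{stack}.

Since $b$ has a neighbour in $C$, it has a neighbour in every $C_h$, and so it has tails in $d$ of the sets $D_h$. These tails form a $d$-superstar with centre $b$, and its other
vertices are anticomplete to $C$. Hence $(C\cap N(b),C\setminus N(b))$ is a $\gamma$-pair, anchored by copies of $S_1$, contrary to \ref{glue}. This proves \ref{smallballs}.~\bbox

\section{Completing the proof}

A tower $(D,B,C)$ is a {\em band} if $G[D]$ is a $d$-superstar, and its centre is the unique neighbour in $D$ of each vertex of $B$.

\begin{thm}\label{band}
Let $c\ge 0$. If $\chi^2(G)>\tau(c+d(2d+1)\tau)+\tau$, then $G$ has a band $(D,B,C)$ with $\chi(C)>c$.
\end{thm}
\Proof
For some vertex $z$, the set of vertices at distance exactly two from $z$ has chromatic number more than $\tau(c+d(2d+1)\tau)$. Since $N(z)$ is the union of $\tau$ stable sets,
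one of them, $B$ say, covers a set $C$ of such vertices with $\chi(C)>c+d(2d+1)\tau$. Start with $D=\{z\}$. We add $d$ legs to $D$, one at a time, shrinking $B$ and $C$ so that
\begin{itemize}
\item $B$ covers $C$, $B$ is anticomplete to $D\setminus\{z\}$, and $C$ is anticomplete to $D$; and
\item $\chi(C)$ drops by at most $(2d+1)\tau$ at each step.
\end{itemize}
At the start of a step we have $\chi(C)>d\tau$. Choose $B'\subseteq B$ maximal such that the set $U$ of vertices in $C$ with no neighbour in $B'$ satisfies $\chi(U)>d\tau$.
Let $Z$ be a component of $U$ with $\chi(Z)>d\tau$, and let $b\in B$ have a neighbour in $Z$. Then $b\notin B'$, so $\chi(U\setminus N(b))\le d\tau$ by maximality, and hence
$\chi(U)\le(d+1)\tau$. By \ref{path} there is a tail for $b$ in $Z$; let $Q$ be the set of its first $d$ vertices.

Add $Q$ to $D$, where it forms a new leg. Replace $B$ by $B'$, and remove from $C$ the set $U$ and all neighbours of vertices in $Q$. Both conditions hold, because $Q\subseteq U\cup\{b\}$ and
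$B$ is stable. After $d$ steps, each vertex of $B$ has a tail in $D$, through $z$ and along a leg, and so $(D,B,C)$ is a band. This proves \ref{band}.~\bbox

\noindent{\bf Proof of \ref{main}.}\ \
It suffices to show, for each of the two choices of $T$, that graphs $G$ with $\omega(G)\le\kappa$ that do not contain $T$ have bounded chromatic number. This is trivial for $\kappa=0$, and we
use induction on $\kappa$. Applying the inductive hypothesis to neighbourhoods, we obtain $\tau\ge 1$ such that $\chi^1(G)\le\tau$ for every such $G$.

For every $c$, each set $W\subseteq V(G)$ of sufficiently large chromatic number has a band $(D,B,C)$ in it with $\chi(C)>c$: for $\chi^2(G[W])$ is large by \ref{smallballs}, and then \ref{band}
applies to $G[W]$. So if $\chi(G)$ is large enough, using this $n$ times gives a stack of bands $(D_i,B_i,C_i)$ $(1\le i\le n)$ with $\chi(C_n)>\gamma$. Let $C\subseteq C_n$ be $\gamma$-critical, and let
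$b\in B_i$ be as in \ref{stack}.

Suppose that $k\ge 2$. For each $x\in C\cap N(b)$, the set $D_i\cup\{b,x\}$ induces a copy of $S_2$ with tip $x$. So $(C\cap N(b),C\setminus N(b))$ is an anchored $\gamma$-pair, contrary to \ref{glue}.

Thus $k=1$. Let $y_1,\ldots,y_d$ be neighbours of $b$ in $d$ different sets among $D_{i+1},\ldots,D_n$, and let $P$ be a tail for $b$ in $C$, which exists by \ref{path}. The sets
$D_i,\{y_1\},\ldots,\{y_d\},C$ are pairwise anticomplete. Therefore $D_i\cup\{b,y_1,\ldots,y_d\}$ induces a $(1,d)$-binary star, and $D_i\cup V(P)\cup\{y_1\}$ induces a $(1,d)$-bristled star.
One of these is $T$, a contradiction. This proves \ref{main}.~\bbox

\begin{thebibliography}{99}
\bibitem{chenlin} R. Chen and X. Lin, ``A counterexample to the directed Gy\'arf\'as-Sumner conjecture'', arXiv:2612.50626.
\bibitem{css} M. Chudnovsky, A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number. XII. Distant stars'',
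{\em J. Graph Theory} 92 (2019), 237--254, arXiv:1711.08612.
\bibitem{gy75} A. Gy\'arf\'as, ``On Ramsey covering-numbers'', in {\em Infinite and Finite Sets, Vol. II}, Colloq. Math. Soc. J\'anos Bolyai 10,
North-Holland, 1975, 801--816.
\bibitem{gy87} A. Gy\'arf\'as, ``Problems from the world surrounding perfect graphs'', {\em Zastos. Mat.} 19 (1987), 413--441.
\bibitem{gst} A. Gy\'arf\'as, E. Szemer\'edi and Zs. Tuza, ``Induced subtrees in graphs of large chromatic number'', {\em Discrete Math.} 30 (1980), 235--244.
\bibitem{hims} J. Hodor, F. Illingworth, P. Micek and R. Steiner, ``A proof of the Gy\'arf\'as-Sumner conjecture'', Lean formalization, 2026,
\texttt{github.com/RaphaelSteiner21/gyarfas-sumner}.
\bibitem{kp} H. A. Kierstead and S. G. Penrice, ``Radius two trees specify $\chi$-bounded classes'', {\em J. Graph Theory} 18 (1994), 119--129.
\bibitem{kz} H. A. Kierstead and Y. Zhu, ``Radius three trees in graphs with large chromatic number'', {\em SIAM J. Discrete Math.} 17 (2004), 571--581.
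\bibitem{nss} T. Nguyen, A. Scott and P. Seymour, ``A note on the Gy\'arf\'as-Sumner conjecture'', {\em Graphs Combin.} 40 (2024), article 33, arXiv:2302.08922.
\bibitem{scott} A. Scott, ``Induced trees in graphs of large chromatic number'', {\em J. Graph Theory} 24 (1997), 297--311.
\bibitem{newbrooms} A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number. XIII. New brooms'', arXiv:1807.03768.
\bibitem{survey} A. Scott and P. Seymour, ``A survey of $\chi$-boundedness'', {\em J. Graph Theory} 95 (2020), 473--504, arXiv:1812.07500.
\bibitem{sumner} D. P. Sumner, ``Subtrees of a graph and the chromatic number'', in {\em The Theory and Applications of Graphs}, Wiley, 1981, 557--576.
\end{thebibliography}

\end{document}
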